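# Minimal weight expansions with restricted digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frougny and Steiner proved that the expansions of minimal weight in a Pisot base form a regular language when all integers are allowed as digits. They asked what happens when the digits are restricted to $\{1-B,\dots,B-1\}$, in particular to $\{-1,0,1\}$. We answer this question. For every Pisot base and every finite digit set, we characterize regularity and show that it is decidable. It fails for the digits $-1,0,1$ in the base $\beta^3=3\beta^2-1$. It can also fail for alphabets which are exponentially larger than the base: for every $B\ge2$, there is a counterexample with $\beta=\mathcal O(\log B)$.

## 1 Introduction

Let $\beta$ be a base and $A$ a finite set of digits. A word over $A$ has *minimal weight* if no word over $A$ represents the same number, up to a power of $\beta$, with a smaller absolute sum of digits. The number of non-zero digits is another common weight. In scalar multiplication on elliptic curves, the weight counts additions, and $A$ is fixed in advance by the table of precomputed points.

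For integer bases and intervals of digits, optimal expansions go back to Reitwiesner [13]; see also Phillips and Burgess [12]. Heuberger [9] treated the Fibonacci numeration system. For some digit sets attached to Koblitz curves, he showed that no on-line algorithm finds an optimal expansion from right to left [10]. Heigl and Heuberger [8] analysed the minimal weight for general digit sets by dynamic programming, under additional conditions.

The closest work to ours is that of Frougny and Steiner [6]. Let $\beta$ be a Pisot number and $A=\{1-B,\dots,B-1\}$. They proved that the words of minimal weight form a regular language under the condition

$(\mathrm D_B)$: the integer $B$ has an expansion over $A$ of weight at most $B$.

Every Pisot number satisfies this condition for large $B$, and it implies that restricting the digits to $A$ costs nothing. Grabner and Steiner [7] extended the theorem to linear recurrent bases, again comparing with all integer digits. The case where the restriction does matter is left as an open question at the end of [6], with special mention of the alphabet $\{-1,0,1\}$ for $\beta<3$.

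We first solve the problem algorithmically, for all digit sets and weights (Theorem 3.1). There is a dichotomy. Either the words of minimal weight form a regular language, or every regular system of representatives contains arbitrarily long words whose weight exceeds the optimum by an amount proportional to their length. One can decide which case occurs. This holds for every algebraic base without conjugates of modulus one, including the bases of Koblitz curves. The decision procedure rests on a recent theorem of Almagor, Arbel and Sheinvald [1, 2].

We then show that the second case occurs for every $B\ge2$, with a cubic Pisot unit (Theorem 4.1). For $\{-1,0,1\}$, the base is $\beta\approx2.879$.

These cubic bases have little redundancy, since expansions become unique for $\beta\ge2B-1$. One might expect regularity as soon as $A$ contains the greedy digits, or at least for $B\ge\beta^K$ with a suitable constant $K$. Our main result, Theorem 5.1, shows that this is far from true: there are arbitrarily large Pisot numbers $\beta$ for which regularity fails throughout a range
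$$C\beta\le B\le e^{c\beta},$$
with absolute constants $c,C>0$. In particular, the least $B$ satisfying $(\mathrm D_B)$ can be exponentially large in $\beta$. The counterexamples do not depend on [1, 2].

## 2 Preliminaries

In Sections 2 and 3, $\beta$ is a non-zero algebraic number with no conjugate of modulus one, and $A\subset\mathbb Z[\beta]$ is a finite set containing $0$. Each digit $a$ has a weight $\omega(a)\in\mathbb N$, with $\omega(0)=0$.

All digit sequences $x=(x_j)_{j\in\mathbb Z}$ have finite support, and words are regarded as sequences padded with zeros. We write $\|x\|=\sum_j\omega(x_j)$. For $I\subset\mathbb Z$, the sequence $x_I$ agrees with $x$ on $I$ and vanishes elsewhere.

Two sequences are *equivalent* if they have the same value $\sum_jx_j\beta^{-j}$. Let $W(x)$ be the least weight of a sequence over $A$ equivalent to $x$. We call $x$ *minimal* if $\|x\|=W(x)$, and denote by $\mathcal M\subset A^*$ the language of minimal words.

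The following lemma is well known [4, 5].

**Lemma 2.1.** *For equivalent sequences $x,y$ over $A$, the carries $s_n=\sum_{j\le n}(y_j-x_j)\beta^{n-j}$ lie in a finite computable set $\Sigma$ which depends only on $\beta$ and $A$.*

*Proof.* We also have $s_n=-\sum_{j>n}(y_j-x_j)\beta^{n-j}$. At a place $v$ of $\mathbb Q(\beta)$, use the first formula if $|\beta|_v\le1$ and the second one otherwise. Since $|\beta|_v\neq1$ at the archimedean places, this bounds every $|s_n|_v$ explicitly. The bound is $1$ at all but finitely many places. ∎

Let $\mathcal R$ be the transducer with state set $\Sigma$ and transitions $s\xrightarrow{a|a'}\beta s+a'-a$, where $a,a'\in A$. Its paths from $0$ to $0$ are labelled exactly by the pairs of equivalent words of equal length. In particular, if $s_i=s_j$, then we may delete or repeat the factor in positions $(i,j]$ in both words without destroying the equivalence.

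A *min-plus automaton* is a finite automaton with integer weights on its transitions, initial states and terminal states. It assigns to a word the least weight of an accepting path. It is *unambiguous* if each word has at most one accepting path.

**Theorem 2.2** (Almagor, Arbel and Sheinvald [1, 2]). *It is decidable whether the function computed by a given min-plus automaton is computed by an unambiguous one.*

Finally, let $\beta$ be a Pisot number with minimal polynomial $P$ of degree $d$, let $A\subset\mathbb Z$, and set $f(X)=X^dP(1/X)$. We identify a sequence $x$ with $\sum_jx_jX^j$. Then $x$ and $y$ are equivalent if and only if
$$y-x=fh\quad\text{with }h\in\mathbb Z[X,X^{-1}].$$

Conversely, suppose that $f\in\mathbb Z[X]$ satisfies $f(0)=1$ and $f(1)<0$, and has exactly one zero in the closed unit disc, counted with multiplicity. Then this zero is $1/\beta$ for a Pisot number $\beta$, and $f$ is the polynomial above. Indeed, the reciprocal polynomial is irreducible, because a monic integer factor cannot have all its roots in $0<|z|<1$.

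## 3 General case

Condition (b) below extracts the bounded weight difference used in [6]. It is an interval version of the gap condition for min-plus automata in [2].

**Theorem 3.1.** *The following conditions are equivalent.*

- (a) *The language $\mathcal M$ is regular.*
- (b) *There is a constant $C$ such that $\|x_I\|\le\|y_I\|+C$ for every minimal $x$, every equivalent $y$ over $A$, and every interval $I$.*
- (c) *Some regular language $K\subset A^*$ contains, up to a shift, an equivalent of every word over $A$, and $\|x\|-W(x)=o(n)$ for the words $x\in K$ of length $n$.*
- (d) *The function $W$ on $A^*$ is computed by an unambiguous min-plus automaton.*

*It is decidable whether they hold. If they do, then an automaton recognizing $\mathcal M$ can be constructed.*

We use a simple observation twice.

**Lemma 3.2.** *Let $x,y\in A^n$, and colour the points $0,\dots,n$ with at most $M$ colours. Suppose that $\|x_{(i,j]}\|\le\|y_{(i,j]}\|$ whenever $i<j$ have the same colour. Then $\|x_I\|\le\|y_I\|+M\max\omega$ for all intervals $I$.*

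*Proof.* Let $I=(i,j]$. Starting from $i$, jump to the last point of $[i,j]$ with the current colour, advance by one letter, and repeat until $j$ is reached. The hypothesis applies to every jump, and at most $M$ single letters are used. ∎

*Proof of Theorem 3.1.* For (a) ⇒ (c), take $K=\mathcal M$.

(c) ⇒ (b). We may replace $K$ by $0^*K0^*$. Let $z\in K$, and let $y$ be an equivalent word of the same length. Colour each point by the carry and by the state of a fixed deterministic automaton for $K$.

Suppose that $z$ is heavier than $y$ between two points of the same colour. Repeating this factor $k$ times gives words of $K$ of length $\mathcal O(k)$ whose weight exceeds the minimum by at least $k-\mathcal O(1)$. This contradicts (c). By Lemma 3.2, we have $\|z_I\|\le\|y_I\|+C_1$ for a constant $C_1$.

Now let $x$ be minimal and $y$ equivalent to $x$. After padding, we can choose an equivalent $z\in K$. The complement of $I$ consists of two intervals, hence
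$$\|x_I\|-\|z_I\|\le\|z_{\mathbb Z\setminus I}\|-\|x_{\mathbb Z\setminus I}\|\le2C_1 .$$
Thus (b) holds with $C=3C_1$.

(b) ⇒ (a). For an integer $C\ge0$, add to $\mathcal R$ a counter $\delta\in\{-C-1,\dots,C\}$, initially $0$. A transition labelled $a|a'$ replaces $\delta$ by
$$\max\big(\delta+\omega(a')-\omega(a),\,-C-1\big),$$
and is forbidden if this number exceeds $C$. Let $H_C$ be the regular set of words $x$ such that some word in $0^*x0^*$ is the input of a path from $(0,0)$ to a state $(0,\delta)$ with $\delta<0$.

The counter is at least the true difference of weights. Therefore no word of $H_C$ is minimal.

Conversely, let $x$ be non-minimal and $y$ an equivalent minimal word, both padded to the same length. After $n$ letters, the counter is the maximum of $\|y_{[1,n]}\|-\|x_{[1,n]}\|$ and of numbers $\|y_I\|-\|x_I\|-C-1$, where $I$ is a possibly empty interval ending at $n$. By (b), applied to the minimal word $y$, the counter never exceeds $C$ and ends with a negative value. Hence $\mathcal M=A^*\setminus H_C$.

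(a) ⇒ (d). Run a deterministic automaton for $\mathcal M$ on the output of $\mathcal R$, and give a transition $a|a'$ the weight $\omega(a')$.

Declare initial every state which can be reached from the starting state with input in $0^*$, with the weight of one such path. Likewise, declare terminal every state from which input in $0^*$ leads to carry $0$ and an accepting state, with the weight of one such path.

Every word $x$ has an accepting path. Each such path yields a minimal equivalent of $x$, so it has weight $W(x)$. By the cross-section theorem [3], there is a regular set of accepting paths containing exactly one path for each input. A deterministic automaton for this set gives (d).

(d) ⇒ (b). Let $x$ be minimal and $y$ equivalent, both padded to the same length. Colour each point by the carry and by the state on the accepting path for $x$. Let $i<j$ have the same colour, and let $\theta$ be the weight of this path between $i$ and $j$.

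If the factor $(i,j]$ is repeated $k\ge0$ times, then unambiguity shows that $W$ takes the value $\|x\|+(k-1)\theta$ on the new word. The case $k=0$ gives $\theta\ge\|x_{(i,j]}\|$. Comparing with the word obtained from $y$, and letting $k\to\infty$, gives $\theta\le\|y_{(i,j]}\|$. Lemma 3.2 now implies (b).

It remains to prove the effective statements. Give a transition $a|a'$ of $\mathcal R$ the weight $\omega(a')$. As initial weight of $s$, take the least weight of a path from $0$ to $s$ with input in $0^*$, if there is one, and define terminal weights symmetrically. The resulting min-plus automaton computes $W$. Thus (d) is decidable by Theorem 2.2.

If the conditions hold, then $A^*\setminus H_C=\mathcal M$ for some $C$. The language $A^*\setminus H_C$ always contains $\mathcal M$ and is closed under padding. For a given $C$, equality can therefore be tested: take the product of an automaton for this language with $\mathcal R$, use the weights $\omega(a')-\omega(a)$, and check that there is no accepting path of negative weight. ∎

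From now on, $\omega(a)=|a|$ and $A=\{-m,\dots,m\}$, where $m=B-1\ge1$. We write $\bar a$ for the digit $-a$.

## 4 Cubic case

Let $f=1-(2m+1)X+X^3$. By Rouché's theorem and Section 2, this polynomial defines a Pisot number $\beta$, with $\beta^3=(2m+1)\beta^2-1$ and $2m<\beta<2m+1$.

**Theorem 4.1.** *In this base, the word*
$$m\,m\,m\,\bar1\,m\,(\bar1\,m)^p\,(0\,m)^q$$
*is minimal if and only if $p\le q+2$. Hence $\mathcal M$ is not regular. In particular, it is not regular for $\beta^3=3\beta^2-1$ and $A=\{-1,0,1\}$.*

*Proof.* Consider, in positions $1,\dots,2n+1$, a word
$$x=m\,m\,m\,\bar1\,m\,a_3\,m\cdots a_n\,m,\qquad n\ge2,\quad a_k\in\{-1,0\}.$$
We show that $x$ has exactly one other equivalent sequence over $A$. Let $y=x+w$ be such a sequence, with $w=fh$ and $h\ne0$. Then
$$w_{i+1}=h_{i+1}-(2m+1)h_i+h_{i-2},\qquad |w_{i+1}|\le2m .$$

Let $H=\max|h_i|$. At the last index with $|h_i|=H$, we get $(2m+1)H\le2m+2H-1$, hence $H=1$. Since $|y_{i+1}|\le m$, we obtain the following rule.

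$(*)$ If $h_i=\varepsilon\neq0$, then either $\{h_{i+1},h_{i-2}\}=\{0,\varepsilon\}$ and $x_{i+1}=\varepsilon m$, or $h_{i+1}=h_{i-2}=\varepsilon$ and $\varepsilon x_{i+1}\ge m-1$.

Let $i$ be the first index with $h_i=\varepsilon\ne0$. Two applications of $(*)$ give $h_{i+1}=h_{i+2}=\varepsilon$ and $x_{i+1}=x_{i+2}=\varepsilon m$. Moreover, $w_i=\varepsilon$ implies $x_i\neq\varepsilon m$. The shape of $x$ forces $i=0$ and $\varepsilon=1$. Rule $(*)$ for $i=2$ gives $h_3\in\{0,1\}$, and $x_4=-1$ excludes $h_3=1$. Thus $h_0=h_1=h_2=1$ and $h_3=0$.

Suppose that $h_{2k-2}=1$ and $h_{2k-1}=0$, where $2\le k\le n$. Since $x_{2k+1}=m$, we have
$$w_{2k+1}=h_{2k+1}-(2m+1)h_{2k}+1\le0,$$
and in particular $h_{2k}\ge0$.

If $h_{2k+1}=\varepsilon\ne0$, then $(*)$ gives $h_{2k+2}=\varepsilon$ and $x_{2k+2}=\varepsilon m$, so $\varepsilon=-1$. As $x_{2k+3}\ge0$, rule $(*)$ for $i=2k+2$ gives $h_{2k}=-1$, a contradiction. Therefore $h_{2k+1}=0$, and the inequality above yields $h_{2k}=1$.

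Finally, the last index $i$ with $h_i\neq0$ satisfies $x_{i+1}=\pm m$ by $(*)$, so $i\le2n$. We have shown that
$$h=1+X+X^2+X^4+X^6+\dots+X^{2n}.$$
This polynomial does give a word over $A$, namely
$$y=1\,\bar m\,\bar m\,\bar m\,1\,\bar m\,(a_3+1)\,\bar m\cdots(a_n+1)\,\bar m\,0\,1$$
in positions $0,\dots,2n+3$.

For the word in the theorem, we have $\|y\|-\|x\|=2+q-p$. Since the condition $p\le q+2$ is not regular, neither is $\mathcal M$. ∎

## 5 Large alphabets

**Theorem 5.1.** *There are constants $c,C>0$ with the following property. For every sufficiently large integer $\ell$, there is a Pisot number $\beta\in[c\ell,C\ell]$ such that the minimal words over $\{-m,\dots,m\}$ do not form a regular language for any integer $m\in[C\ell,e^{c\ell}]$.*

**Corollary 5.2.** *There is a constant $C'$ such that, for every $B\ge2$, the minimal words over $\{1-B,\dots,B-1\}$ fail to form a regular language in some Pisot base $\beta\le C'\log B$.*

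For large $B$, take $\ell=\lceil c^{-1}\log B\rceil$ in Theorem 5.1. The remaining values of $B$ are covered by Theorem 4.1.

To prove the theorem, we construct a base and a periodic set of positions $J$ with two properties. First, any prolonged modification of a word supported on $J$ increases its weight (Lemma 5.5). Secondly, if the positions of $J$ carry suitable digits $\pm m$, then certain carries can never be absorbed (Lemma 5.6). Together, these properties contradict condition (b) of Theorem 3.1.

We work first in many variables, and then replace them by powers of $X$. Inverting $f$ in an $\ell^1$-algebra is a standard device for homoclinic points [11], and Lemma 5.4 supplies a dual certificate in the sense of $\ell^1$-minimization.

### 5.1 Polynomials in several variables

We consider real Laurent series $a=\sum_\gamma a(\gamma)\gamma$ with absolutely summable coefficients, where $\gamma$ runs through the monomials. The norms of the coefficient sequence are denoted by $|a|_1,|a|_2,|a|_\infty$, and the maximal modulus on the unit torus by $|a|_*$. Set $\bar a=\sum_\gamma a(\gamma)\gamma^{-1}$. For the usual scalar product of coefficient sequences, we have
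$$\langle\Psi,aa'\rangle=\langle\bar a\Psi,a'\rangle,\qquad |aa'|_2\le|a|_*|a'|_2 .$$

**Lemma 5.3.** *There exist an integer polynomial $\rho$ and a series $\eta$ in variables $U,Y_1,\dots,Y_s$, and an integer $S\ge|\rho|_*$, such that*
$$\bar\rho\,\eta=1,\qquad S|\eta|_\infty\le\tfrac1{100},$$
*and all monomials of $\rho$ and $\eta$ have degree exactly $1$ in $U$.*

*Proof.* The series
$$\frac{1+2Y}{2+Y}=\frac12+\frac34Y-\frac38Y^2+\cdots$$
has modulus one on the unit circle. Its inverse is therefore obtained by replacing $Y$ by $Y^{-1}$, and has coefficients of modulus at most $3/4$. A sufficiently long truncation $g$ is thus invertible and satisfies $|g|_*|g^{-1}|_\infty\le4/5$.

Choose $s$ with $(4/5)^s\le1/200$, and let $\rho_0$ be a non-zero integer multiple of $g(Y_1)\cdots g(Y_s)$ with integer coefficients. Take $\rho=U\rho_0$, $\eta=U\bar\rho_0^{\,-1}$ and $S=\lceil|\rho|_*\rceil\le2|\rho|_*$. ∎

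Fix an integer $R\ge\max(|\rho|_1,2)$. By the spectral radius formula, there is an integer $C_0\ge1$ such that $|\rho^i|_1\le C_0(2S)^i$ for all $i\ge0$. Set $b=8C_0^{4R}$. The numbers $S,R,C_0,b$ are absolute constants.

Given $\ell\ge3$, let $D=4R\ell$ and $N=4DS$. Take variables $X,Z$ and $D$ disjoint copies of $U,Y_1,\dots,Y_s$. Let $\rho_l,\eta_l$ be the corresponding copies of $\rho,\eta$. Define
$$r=\rho_1+\dots+\rho_D,\qquad p=N+r,\qquad G=b(2-Z),\qquad f=1-XGp .$$
The series $G^{-1}=b^{-1}\sum_{n\ge0}2^{-n-1}Z^n$ has non-negative coefficients, and $|G^{-1}|_1=1/b$. We can write
$$f=-NXG(1+\varphi),\qquad \varphi=\frac{r-X^{-1}G^{-1}}N .$$
Then
$$|\varphi|_*\le\tfrac12,\qquad|\varphi|_1\le R,\qquad|f^{-1}|_1\le C_0^D. \tag{1}$$
The first two bounds are immediate. For the third, the multinomial theorem gives $|(r/N)^i|_1\le C_0^D2^{-i}$. The other summand of $\varphi$ has $\ell^1$-norm at most $1/4$. Hence $|\varphi^i|_1\le C_0^D(3/4)^i$, and $|f^{-1}|_1\le4C_0^D/(bN)$.

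For $t\in\mathbb Z$, let
$$J_t=\big\{Z^tX^{\ell-i}\gamma^{-1}:\ 0\le i<\ell,\ p^i(\gamma)\neq0\big\},\qquad J=\bigcup_tJ_t .$$
To the element $\alpha=Z^tX^{\ell-i}\gamma^{-1}$ we attach the sign $\sigma_\alpha=\operatorname{sgn}p^i(\gamma)$. This is well defined, because the exponent of $X$ determines $i$.

**Lemma 5.4.** *There is a linear map $c\mapsto\Psi(c)$ from Laurent polynomials supported on $J$ to series, commuting with multiplication by $Z$, such that $|c|_\infty\le1$ implies*
$$|\Psi(c)-c|_\infty\le\tfrac1{10},\qquad|\bar f\,\Psi(c)|_\infty\le15bDS\cdot10^{-\ell}.$$

*Proof.* A monomial has $D$ *components*, one in each copy of $U,Y_1,\dots,Y_s$. The degree of a component is its degree in the copy of $U$.

Call a monomial *low* if each of its components is either equal to $1$ or of negative degree. Its *height* is the number of components different from $1$. We write $z(\alpha)$ for $D$ minus the height of $\alpha$. The elements of $J$ are low, of height less than $\ell$.

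For a low monomial $\alpha$, define
$$E_i\alpha=\alpha\sum_{T}\prod_{l\in T}\eta_l ,$$
where $T$ runs through the sets of $i$ indices at which $\alpha$ has component $1$. Extend $E_i$ linearly, and set $E_{-1}=0$.

Different pairs $(\alpha,T)$ contribute to different monomials, since $T$ is the set of components of degree $1$. Hence, for $c$ supported on low monomials,
$$|E_ic|_\infty\le|c|_\infty\,|\eta|_\infty^i, \tag{2}$$
and the images of different operators $E_i$ have disjoint supports.

Multiply $E_i\alpha$ by $\bar r=\sum_l\bar\rho_l$. If $l\in T$, then $\bar\rho_l$ cancels $\eta_l$. Each set of size $i-1$ arises in this way $z(\alpha)-i+1$ times. If $l\notin T$, then $\bar\rho_l\alpha$ is a combination of low monomials whose $l$-th component has negative degree, so these terms add up to $E_i(\bar r\alpha)$. Therefore
$$\bar r\,E_ic=E_i(\bar rc)+E_{i-1}\big((z-i+1)c\big), \tag{3}$$
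where functions of $z$ act on the coefficients pointwise.

Put $\nu=N-X^{-1}G^{-1}$, so that $f=-XG(\nu+r)$. Multiplication by $\bar\nu$ preserves heights and commutes with $E_i$. Define
$$c_0=c,\qquad c_{i+1}=-\frac1{z-i}\,\big((\bar\nu+\bar r)c_i\big)\quad(0\le i<\ell),\qquad\Psi(c)=\sum_{i=0}^\ell E_ic_i .$$
The series $c_i$ is supported on low monomials of height at most $\ell+i$. All the denominators are thus at least $D-3\ell\ge D/2$. By (3), the sum telescopes:
$$(\bar\nu+\bar r)\Psi(c)=E_\ell\big((\bar\nu+\bar r)c_\ell\big). \tag{4}$$

The product $\bar\rho_lc_i$ can be non-zero at a monomial only if its $l$-th component has negative degree. For a monomial in the support of $\bar rc_i$, there are at most $2\ell+1$ such indices $l$. Consequently,
$$|(\bar\nu+\bar r)c_i|_\infty\le(N+1+3\ell R)\,|c_i|_\infty\le5DS\,|c_i|_\infty .$$
It follows that $|c_i|_\infty\le(10S)^i$, and $|E_ic_i|_\infty\le10^{-i}$ by (2) and Lemma 5.3. As the supports are disjoint, this proves the first estimate. The second one follows from (2), (4) and $|G|_1=3b$. ∎

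### 5.2 The base

Choose a finite set $F$ of monomials not involving $Z$ which contains $J_0$ and the inverses of the monomials of $p^\ell$. We take $F$ so large that the parts of the series $\Psi(\alpha)$ and $\bar f\Psi(\alpha)$, $\alpha\in J_0$, lying outside $\bigcup_tZ^tF$ have total $\ell^1$-norm at most $10^{-\ell}$.

Replace all variables other than $X$ and $Z$ by positive powers of $X$, with exponents growing so fast that the monomials of $F$ remain distinct. Then set $Z=X^L$, where $L$ is an even integer exceeding twice the modulus of every exponent obtained from $F$.

This substitution is an algebra homomorphism which commutes with the bar operation. It does not increase $|\cdot|_1$ or $|\cdot|_*$, so (1) remains valid. We keep the same notation and identify $X^j$ with $j$. Then
$$J_t\subset I_t:=[\,tL-L/2,\ tL+L/2\,).$$

The substitution is injective on $\bigcup_tZ^tF$. Each monomial outside this set has at most one $Z$-translate sent to a given position, so the parts outside contribute at most $10^{-\ell}$ to any coefficient. Lemma 5.4 thus gives, for every finitely supported $c$ on $J\subset\mathbb Z$ with $|c|_\infty\le1$, a series $\Psi$ in $X$ such that
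$$|\Psi-c|_\infty\le\tfrac1{10}+10^{-\ell},\qquad|\bar f\Psi|_\infty\le(15bDS+1)\,10^{-\ell}. \tag{5}$$

On the closed unit disc, we have $|r|\le DS$, hence $3bDS\le|Gp|\le15bDS$. By Rouché's theorem, $f=1-XGp$ has exactly one zero in this disc. Moreover, $f(0)=1$ and $f(1)=1-bp(1)<0$. So $f$ defines a Pisot number $\beta$, as explained in Section 2, and
$$3bDS\le\beta=(Gp)(1/\beta)\le15bDS .$$

Set $\lambda=1+3b(N+DR)\ge|f|_1$ and $\kappa=\lfloor\ell/\log_2R\rfloor\le\ell$. Both $\beta$ and $\lambda$ lie between constant multiples of $\ell$. It therefore suffices to prove that, for large $\ell$, the language $\mathcal M$ is not regular whenever
$$2\lambda\le m\le4^\kappa .$$

Fix such an $m$. From here on, $\mathcal O(1)$ denotes quantities bounded in terms of $\beta$ and $m$ only. If $x,y$ are sequences over $A$ with $y-x=fh$, then (1) gives
$$|h|_\infty\le2mC_0^D\le\tfrac14\,b^\ell, \tag{6}$$
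because $m\le4^\ell$, $b^\ell=8^\ell C_0^D$ and $\ell\ge3$.

### 5.3 Words supported on $J$

**Lemma 5.5.** *Let $\ell$ be sufficiently large. Let $x,y$ be sequences over $A$ with $y-x=fh$, and let $I$ be a finite interval such that $x_I$ is supported on $J$. Then*
$$\|y_I\|\ge\|x_I\|+2^{-\ell-3}|h_I|_1-\mathcal O(1).$$

*Proof.* Put $w=y-x$ and $w'=fh_I$. The sequences $w'$ and $w_I$ differ only near the endpoints of $I$. By (6), we have $|w'-w_I|_1=\mathcal O(1)$, and hence
$$|w'|_2^2\le2m|w_I|_1+\mathcal O(1).$$

We first bound $h_I$, using the fact that $v=Gh_I$ has integer coefficients. Since $(1+\varphi)v=-X^{-1}w'/N$, we can write $v=v'+v''$ with
$$v'=-\frac{X^{-1}}N\sum_{i<\kappa}(-\varphi)^iw',\qquad v''=(-\varphi)^\kappa v .$$
By (1), we have $|v'|_1\le R^\kappa|w'|_1\le2^\ell|w'|_1$. Also $|v|_2\le2|w'|_2/N$, which gives $|v''|_2\le2^{-\kappa-1}|w'|_2$.

At every position, we have $|v_j|\le2|v'_j|+4|v''_j|^2$. Indeed, either $|v''_j|\le|v_j|/2$, in which case $|v_j|\le2|v'_j|$, or $v_j=0$, or $|v''_j|>|v_j|/2\ge1/2$. Summing over $j$ and using $m\le4^\kappa$, we obtain
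$$|h_I|_1\le|v|_1\le2^{\ell+1}|w'|_1+4^{-\kappa}|w'|_2^2\le2^{\ell+2}|w_I|_1+\mathcal O(1). \tag{7}$$

Now apply (5) with $c_j=\operatorname{sgn}w'_j$ for $j\in J$. Since $\langle\Psi,w'\rangle=\langle\bar f\Psi,h_I\rangle$, we get
$$|w'_J|_1\le\big(\tfrac1{10}+10^{-\ell}\big)|w'|_1+(15bDS+1)\,10^{-\ell}\,|h_I|_1 .$$
The number $(15bDS+1)10^{-\ell}2^{\ell+2}$ tends to $0$ as $\ell\to\infty$. By (7), it follows that $|w_{I\cap J}|_1\le\frac14|w_I|_1+\mathcal O(1)$ for large $\ell$. As $x$ vanishes on $I\setminus J$,
$$\|y_I\|-\|x_I\|\ge|w_{I\setminus J}|_1-|w_{I\cap J}|_1\ge\tfrac12|w_I|_1-\mathcal O(1).$$
A second use of (7) completes the proof. ∎

### 5.4 Carries which cannot be absorbed

For an integer Laurent polynomial $h$, let $u_t(h)\in\mathbb Z$ be the coefficient of $X^{tL}$ in $p^\ell h$. By the choice of $F$ and $L$, this number depends only on $h_{I_t}$. In particular,
$$u_t(h)\ne0\quad\Longrightarrow\quad|h_{I_t}|_1\ge1. \tag{8}$$

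**Lemma 5.6.** *There is an integer $t_0=\mathcal O(1)$ with the following property. Let $x,y$ be sequences over $A$ with $y-x=fh$, and suppose that $x_j=m\sigma_j$ for all $j\in J_0\cup\dots\cup J_{T-1}$.*

- (i) *If $t_0\le t\le t'<T$ and $u_t(h)\ge1$, then $u_{t'}(h)\ge1$.*
- (ii) *If $\sigma_j(y_j-x_j)\le-\lambda/2$ for all these $j$, then $u_t(h)\ge1$ for $t_0\le t<T$.*

*Proof.* Put $w=y-x$ and $u_t=u_t(h)$. The relation $w=h-XGph$ gives $ph=(XG)^{-1}(h-w)$. Iterating it $\ell$ times and multiplying by $2-Z=G/b$, we obtain
$$(2-Z)p^\ell h=\frac1b\,X^{-\ell}G^{1-\ell}h-\frac1b\sum_{i=0}^{\ell-1}G^{\,i+1-\ell}\,X^{i-\ell}p^iw. \tag{9}$$

Let $g_{i,t}$ be the coefficient of $X^{tL}$ in $-X^{i-\ell}p^iw$. By the definition of $J_t$ and $\sigma$, it is a non-empty sum of numbers $-\sigma_jw_j$, $j\in J_t$, with positive integer coefficients. If $x_j=m\sigma_j$, then $|y_j|\le m$ forces $\sigma_jw_j\le0$. Hence $g_{i,t}\ge0$ for $0\le t<T$. For all $t$, we have $g_{i,t}=\mathcal O(1)$.

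Compare the coefficients of $X^{tL}$ in (9), for $0\le t<T$. On the left we find $2u_t-u_{t-1}$. The first term on the right contributes at most $b^{-\ell}|h|_\infty\le1/4$ in modulus, by (6).

The second term is a combination of the numbers $g_{i,t-n}$, $n\ge0$, with non-negative summable coefficients which do not depend on $t$. The coefficient of $g_{\ell-1,t}$ is $1/b$. Only the terms with $n>t$ can be negative, and they contribute at most $1/4$ in modulus once $t\ge t_1$, for some $t_1=\mathcal O(1)$. Thus
$$2u_t-u_{t-1}\ge\frac{g_{\ell-1,t}}b-\frac12\qquad(t_1\le t<T).$$
The left side is an integer, so $2u_t\ge u_{t-1}$. This proves (i).

Under the hypothesis of (ii), we have $g_{\ell-1,t}\ge\lambda/2>b/2$, and so $2u_t-u_{t-1}\ge1$. Equivalently, $u_t-1\ge(u_{t-1}-1)/2$. Since $u_t=\mathcal O(1)$ by (6), the integer $u_t$ is at least $1$ from some $t_0=\mathcal O(1)$ on. ∎

### 5.5 Proof of Theorem 5.1

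Take integers $t_0<T_1<T$, and set
$$I=\bigcup_{0\le t<T_1}I_t,\qquad I'=\bigcup_{T_1\le t<T}I_t .$$
Let $\xi_j=\sigma_j$ for $j\in J_0\cup\dots\cup J_{T-1}$, and $\xi_j=0$ otherwise.

Round each coefficient of $-\lambda f^{-1}\xi$ to a nearest integer. These coefficients tend to zero, so the result $h^*$ is a Laurent polynomial. The sequence $w^*=fh^*$ satisfies
$$|w^*+\lambda\xi|_\infty\le\tfrac12|f|_1\le\tfrac\lambda2 .$$
Define the equivalent sequences
$$x=m\xi-w^*_{I\setminus J},\qquad y=x+w^* .$$
On the support of $\xi$, we have $-3\lambda/2\le\sigma_jw^*_j\le-\lambda/2$. Elsewhere, $|w^*_j|\le\lambda/2$. Since $m\ge2\lambda$, both sequences have digits in $A$.

By construction, $x$ vanishes outside $I\cup I'$, and both $x_{I'}$ and $y_I$ are supported on $J$. Lemma 5.6(ii) gives
$$u_t(h^*)\ge1\qquad(t_0\le t<T). \tag{10}$$

Let $x'=x+fh'$ be a minimal sequence over $A$ equivalent to $x$. We claim that, if $T$ is large enough in terms of $T_1$, then
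$$u_t(h')\le0\qquad(t_0\le t<T_1). \tag{11}$$
Otherwise, Lemma 5.6(i) gives $u_t(h')\ge1$ for all $T_1\le t<T$. By (8) and Lemma 5.5,
$$\|x'_{I'}\|\ge\|x_{I'}\|+2^{-\ell-3}(T-T_1)-\mathcal O(1).$$
On the other hand, $\|x\|\le\|x_{I'}\|+mLT_1$. For large $T$, this contradicts the minimality of $x'$, and (11) follows.

By (10) and (11), we have $u_t(h'-h^*)\neq0$ for $t_0\le t<T_1$. Since $x'-y=f(h'-h^*)$ and $y_I$ is supported on $J$, Lemma 5.5 and (8) give
$$\|x'_I\|\ge\|y_I\|+2^{-\ell-3}(T_1-t_0)-\mathcal O(1).$$
Here $x'$ is minimal, $y$ is equivalent to $x'$, and $T_1$ is arbitrary. Condition (b) of Theorem 3.1 therefore fails, and $\mathcal M$ is not regular. ∎

**Remark 5.7.** By Proposition 3.1 and Theorem 3.10 of [6], condition $(\mathrm D_B)$ implies that $\mathcal M$ is regular. The condition persists when $B$ increases. For the bases constructed here, it therefore fails for all $B\le4^\kappa+1$, and the least admissible $B$ is at least exponential in $\beta$.

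## 6 Concluding remarks

For a Pisot base $\beta$ and the alphabet $\{1-B,\dots,B-1\}$, the situation is as follows.

| Assumption | Is $\mathcal M$ regular? | Reference |
|---|---|---|
| $\beta\ge2B-1$ | yes, expansions are unique | elementary |
| $(\mathrm D_B)$ | yes | [6] |
| $\beta^3=(2B-1)\beta^2-1$ | no | Theorem 4.1 |
| $C\beta\le B\le e^{c\beta}$, for suitable large $\beta$ | no | Theorem 5.1 |
| none | decidable | Theorem 3.1 |

In both families of counterexamples, condition (c) of Theorem 3.1 fails as well. Replacing the set of all minimal words by a regular normal form, such as the non-adjacent form, therefore cannot help: in the worst case, its excess weight is linear in the length.

Theorem 5.1 gives only a lower bound on the size of an alphabet which guarantees regularity. We do not know whether there is an upper bound depending only on the size of $\beta$, and not on its degree. For the alphabet $\{-1,0,1\}$, Theorem 3.1 settles each individual Pisot base, but we do not know whether there is a counterexample with $\beta<2$.
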